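\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\coloneqq}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}

\begin{document}

\title[Ordering of weak defects]
{On the ordering of weak defects in the Ising and $\varphi^4$ models
in dimensions three and four}
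\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ferromagnetic Ising and $\varphi^4$ models whose couplings are
increased along a coordinate subspace of dimension at least two. We prove that an
increase of the nearest-neighbor couplings creates long-range order once it exceeds the
reciprocal of the unperturbed susceptibility of a hyperplane of the defect.
It follows that on $\ZZ^4$ an arbitrarily weak enhancement along a single hyperplane
strictly raises the critical temperature, as predicted by scaling theory.
For two-dimensional defects in $\ZZ^3$ and $\ZZ^4$, the same conclusion is obtained
for interactions of arbitrarily small total strength and suitably long finite range.
\end{abstract}

\maketitle

\section{Introduction}

A grain boundary or a stacking fault in a ferromagnet is commonly modelled by a
hyperplane along which the couplings differ from those of the bulk.
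The scaling theory of such defects was developed by Bray and Moore \cite{BM},
Burkhardt and Eisenriegler \cite{BE}, and Diehl et al.\ \cite{DDE}.
It assigns to the defect the crossover exponent $1-\nu$, where $\nu$ is the
exponent of the bulk correlation length. For the Ising model on $\ZZ^d$, $d\ge3$,
it therefore predicts that every enhancement of the couplings, however small,
makes the defect order at a temperature strictly above the bulk critical temperature.
The case $d=2$ is marginal. There, the exact solutions of Bariev \cite{Bariev} and of
McCoy and Perk \cite{MP} show that the critical temperature does not move.
Related rigorous work includes Fr\"ohlich and Pfister \cite{FP} on the semi-infinite
Ising model, Newman and Wu \cite{NW} and Iliev et al.\ \cite{IJM} on percolation with a
defect plane, and Duminil-Copin et al.\ \cite{DGT} on critical half-planes glued
along a line.

The prediction is a nonlinear counterpart of the fact that, in one or two dimensions,
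every weak attractive potential shifts the principal eigenvalue of the Laplacian
\cite{Simon}. It is hard to prove for two reasons. The defect has zero density, so the
enhancement method of Aizenman and Grimmett \cite{AGri} does not apply.
Also, the usual lower bounds on the response of the two-point function to a change of
couplings \cite{AGra} involve the bubble diagram, which diverges at
criticality when $d=3,4$ \cite{DP}.

In this article we prove the prediction for $d=4$, by an argument which applies
to all $d\ge4$. For $d=3$ we prove a weaker form of it, in which the range of the defect
interaction depends on its strength. No expansion and no diagrammatic condition is used.
We bound the response from below by the weighted variation of a ratio of two
two-point functions, and we derive from this a closed Riccati inequality.

\subsection{The model and main results}

Let $D\ge2$, and let $\cS$ be a countable graph of bounded degree with a root $o$.
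We work on the Cartesian product graph $\ZZ^D\times\cS$. The \emph{defect} is the set
$H\df\ZZ^D\times\{o\}$, which we identify with $\ZZ^D$.
The main example is $\cS=\ZZ^{d-D}$, for which $H$ is a coordinate subspace of $\ZZ^d$.
The single-spin distribution $\rho$ is either the Ising measure
$\frac12(\delta_{-1}+\delta_1)$, or a $\varphi^4$ measure
\begin{equation*}
\rho(\dd\varphi)\,\propto\,e^{-\lambda\varphi^4-\alpha\varphi^2}\,\dd\varphi\,,
\qquad \lambda>0\,,\ \alpha\in\mathbb{R}\,.
\end{equation*}

A function $J\colon\ZZ^D\setminus\{0\}\to[0,\infty)$ is called \emph{admissible} if it is
a nonincreasing function of the Euclidean norm and
$0<\norm{J}\df\sum_zJ(z)<\infty$. The \emph{nearest-neighbor defect} is
$J(z)=\mathbf{1}_{\{\abs z=1\}}$. For $R\in\NN$, we let $J_R$ denote the uniform
probability distribution on $\{z\in\ZZ^D\colon 0<\abs z\le R\}$.
Given an admissible $J$, parameters $\beta,\eps\ge0$, and a finite set
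$\Lambda\subset\ZZ^D\times\cS$, let $\av{\,\cdot\,}_{\Lambda,\beta,\eps}$ be the
expectation under the probability measure proportional to
\begin{equation}\label{E-model}
\exp\Biggl(\beta\sum_{\substack{\{u,v\}\subset\Lambda\\ u\sim v}}\sigma_u\sigma_v
+\eps\sum_{\{u,v\}\subset\Lambda\cap H}J(u-v)\,\sigma_u\sigma_v\Biggr)
\prod_{u\in\Lambda}\rho(\dd\sigma_u)\,.
\end{equation}
Two-point correlations are nonnegative, nondecreasing in $\Lambda$, $\beta$ and $\eps$,
and bounded in $\Lambda$ (see Appendix~\ref{App}). We define
\begin{equation*}
G_{\beta,\eps}(x)\,\df\,\sup_\Lambda\,\av{\sigma_0\sigma_x}_{\Lambda,\beta,\eps}\,,
\quad x\in\ZZ^D\,,\qquad
g_{\beta,\eps}(n)\,\df\,G_{\beta,\eps}(ne_1)\,.
\end{equation*}
The partial susceptibilities of the unperturbed model are
\begin{equation*}
\chi_k(\beta)\,\df\,\sum_{x\in\ZZ^k\times\{0\}^{D-k}}G_{\beta,0}(x)\,\in\,(0,\infty]\,,
\qquad 1\le k\le D\,.
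\end{equation*}

\begin{definition}\label{D1.1}
We say that the defect is \emph{ordered} at $(\beta,\eps)$ if
$\inf_{x\in\ZZ^D}G_{\beta,\eps}(x)>0$, and we let
\begin{align*}
\eps_c(\beta)&\,\df\,\inf\,\{\eps\ge0\colon\text{the defect is ordered at }(\beta,\eps)\}\,,\\
\beta_c(\eps)&\,\df\,\inf\,\{\beta\ge0\colon\text{the defect is ordered at }(\beta,\eps)\}\,.
\end{align*}
When the underlying graph is $\ZZ^d$, the symbol $\beta_c$ with no argument denotes the
bulk critical point, that is, the infimum of those $\beta$ at which the
susceptibility of the homogeneous model is infinite.
\end{definition}

The boundary conditions in \eqref{E-model} are free. Hence an ordered defect also has positive
magnetization in the plus state. The prediction described above concerns the following.

\medskip\noindent
\textbf{Question.}\ When is $\beta_c(\eps)<\beta_c$ for every $\eps>0$?

\medskip
Our first result estimates the threshold $\eps_c(\beta)$ in terms of the unperturbed
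model alone. It holds for every $\cS$ and at every temperature.

\begin{theorem}\label{T1.1}
For the nearest-neighbor defect and every $\beta\ge0$, we have
\begin{equation}\label{ET1.1}
\frac{1}{2D\,\chi_D(\beta)}\,\le\,\eps_c(\beta)\,\le\,\frac{1}{\chi_{D-1}(\beta)}\,.
\end{equation}
\end{theorem}

The lower bound in \eqref{ET1.1} is the classical mean-field bound of Glimm and Jaffe
\cite{GJ}. The content of the theorem is the upper bound. Note that $\chi_{D-1}$
is a sum over a hyperplane of the defect, and not over the whole defect.

Suppose that $H$ is a hyperplane of $\ZZ^d$. Then $\chi_{D-1}$ is a sum over a subspace of
codimension two. If $G$ were the Green function of simple random walk, this sum would
diverge, since the planar walk is recurrent. The estimates of Duminil-Copin and Panis
\cite{DP} show that the divergence persists for the interacting models when $d\ge4$.
This leads to our main result.

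\begin{theorem}\label{T1.2}
Consider the Ising or the $\varphi^4$ model on $\ZZ^d$, $d\ge4$, with the nearest-neighbor
defect on a coordinate hyperplane. Then
\begin{equation*}
\beta_c(\eps)\,<\,\beta_c\qquad\forall\,\eps>0\,.
\end{equation*}
In addition, there exists $C=C(d,\rho)$ such that
$\beta_c-\beta_c(\eps)\ge\exp(-C\eps^{-2})$ for all small enough $\eps>0$.
\end{theorem}

The \emph{book with $N$ pages} consists of $N$ copies of the half-space
$\ZZ^{d-1}\times\{0,1,\dotsc\}$, identified along their boundary, which is called the
\emph{spine}. For $d=2$, it is shown in \cite{DGT} that the critical Ising model on three
pages is ordered if the couplings on the spine are large enough.
Theorem~\ref{T1.2} shows that for $d\ge4$ no reinforcement is needed.

\begin{theorem}\label{T1.3}
Let $d\ge4$ and $N\ge3$. There exists $\beta<\beta_c$ such that the Ising model on the book
with $N$ pages, with all couplings equal to $\beta$, has long-range order along the spine.
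\end{theorem}

\begin{proof}
Let $H$ be the spine, so that $D=d-1$. The first two pages form a copy of $\ZZ^d$.
For $u\in H$, let $\hat u$ be the neighbor of $u$ in the third page, off the spine.
Outside $\ZZ^d$, we keep only the edges $\{u,\hat u\}$ and $\{\hat u,\hat v\}$.
Next we split each $\hat u$ into $2D$ copies, one for each edge $\{\hat u,\hat v\}$,
and couple each copy to $u$ with strength $\beta/2D$. Neither operation increases
correlations, since the second amounts to removing infinite couplings between the copies.
Summing out the copies leaves the nearest-neighbor defect on $H\subset\ZZ^d$, with
$\tanh\eps=\tanh\beta\,\tanh^2(\beta/2D)$. This value of $\eps$ is positive and increasing
in $\beta>0$, so Theorem~\ref{T1.2} applies.
\end{proof}

We now turn to defect interactions of longer range. For an admissible $J$, let
\begin{equation}\label{E-Theta}
\mu(r)\,\df\,\sum_{0<\abs z\le r}\abs z\,J(z)\,,\qquad
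\Theta(\beta,\eps)\,\df\,\sum_{r=1}^\infty r^{D-2}\,\mu(r)\,g_{\beta,\eps}(40r)\,.
\end{equation}

\begin{theorem}\label{T1.4}
There exists a constant $C$, depending only on $D$, such that for every admissible $J$ and
every $\beta\ge0$ we have
\begin{equation*}
\frac{1}{\norm J\,\chi_D(\beta)}\,\le\,\eps_c(\beta)\,\le\,\frac{C}{\Theta(\beta,0)}\,.
\end{equation*}
\end{theorem}

The next result shows that there is no positive lower bound on the strength per site that
a plane in $\ZZ^3$ or $\ZZ^4$ needs in order to raise the critical temperature.

\begin{theorem}\label{T1.5}
Consider the Ising or the $\varphi^4$ model on $\ZZ^d$, with a defect of dimension $D=2$.
\begin{itemize}
\item[(a)] If $d=3$ and $J(z)=\abs z^{-5/2}$, then $\beta_c(\eps)<\beta_c$ for every $\eps>0$.
\item[(b)] If $d\in\{3,4\}$, then for every $\eps>0$ there exists $R\in\NN$ such that
$\beta_c(\eps)<\beta_c$ for $J=J_R$.
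\end{itemize}
\end{theorem}

Conclusions of this type fail when the codimension is too large.

\begin{example}
Let $H\subset\ZZ^d$ have codimension at least three. The infrared bound \cite{FSS} gives
$G_{\beta_c,0}(x)\le C\abs x^{2-d}$, and so $\chi_D(\beta_c)<\infty$.
By Theorem~\ref{T1.4}, no admissible defect with $\eps\norm J<1/\chi_D(\beta_c)$
is ordered at any $\beta\le\beta_c$, whatever its range.
\end{example}

\begin{remark}
We do not settle the Question for the nearest-neighbor defect on a two-dimensional plane
of $\ZZ^3$ or $\ZZ^4$. For $d=3$, Theorem~\ref{T1.1} gives
$\eps_c(\beta_c)\le1/\chi_1(\beta_c)$. One expects $g_{\beta_c,0}(n)\approx n^{-1-\eta}$
with $\eta\approx0.036$, so the series $\chi_1(\beta_c)$ narrowly fails to diverge.
Also, the quantitative bound in Theorem~\ref{T1.2} is far from the predicted shift, which is
$\eps^2$ up to logarithmic factors.
\end{remark}

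We close this section by describing what is taken from earlier work.
The correlation inequality on which the proofs rest (Lemma~\ref{LA.1}) is due to Ginibre
\cite{Ginibre} and Lebowitz \cite{Leb77}. The idea of telescoping it along lattice lines comes
from the work of Bricmont, Lebowitz and Pfister on surface tension \cite{BLP,LP};
see \cite{GKPPS} for a recent application to general real-valued spins.
There it is applied to a phase that is already magnetized. Here it is applied to a decaying
two-point function, and the contributions of all length scales have to be added up.
This is essential for $d=4$, where each single scale contributes only a bounded amount.
The new steps are the finite-size criterion in Proposition~\ref{P2.1} and the Riccati
inequalities \eqref{E-RicM} and \eqref{E-RicS}. The only information on the critical model
used in the proofs comes from \cite{DP}, and is stated in Theorem~\ref{T-DP}.

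\subsection{Notation}

We write $\NN=\{1,2,\dotsc\}$ and $a^+=\max\{a,0\}$, and we use the conventions
$1/\infty=0$ and $1/0=\infty$. The Euclidean, $\ell^1$ and $\ell^\infty$ norms are denoted by
$\abs{\cdot}$, $\abs{\cdot}_1$ and $\abs{\cdot}_\infty$, and $e_1,\dotsc,e_D$ is the
standard basis. A point of $\ZZ^D$ is written as $x=(x_1,x')$ with $x'\in\ZZ^{D-1}$.
Sums over $\{u,v\}$ run over unordered pairs of distinct points, and
$\av{A;B}\df\av{AB}-\av A\av B$. We set
\begin{equation*}
\cC\,\df\,\{x\in\ZZ^D\colon\abs{x'}_1\le x_1\}\,,\qquad
\cZ_r\,\df\,\{z\in\ZZ^D\colon 1\le z_1\le r\,,\ 4\abs{z'}_1\le z_1\}\,,
\end{equation*}
and
\begin{equation*}
b(r)\,\df\,\#\{y\in\ZZ^{D-1}\colon\abs y_1\le r\}\,,\qquad
\kappa(r)\,\df\,\sum_{z\in\cZ_r}z_1J(z)\,.
\end{equation*}
The cone $\cC$ is closed under addition and contains $\cZ_r$.
The letters $c$ and $C$ denote positive constants which may change from line to line.
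Unless we say otherwise, they depend only on $D$. For instance,
$cr^{D-1}\le b(r)\le Cr^{D-1}$ for $r\in\NN$.

\section{Proofs of main results}\label{S2}

We fix $\beta\ge0$ and an admissible $J$. We regard the strength of the defect as a time
variable, and write $G_t=G_{\beta,t}$ and $g_t=g_{\beta,t}$. The subscript is dropped when
it is clear from the context. Since the limit in $\Lambda$ is monotone, it inherits the
symmetries of $\ZZ^D$. Thus $\av{\sigma_u\sigma_v}_{\Lambda,\beta,t}\to G_t(v-u)$ for
$u,v\in H$, and $G_t$ is invariant under permutations and sign changes of the coordinates.

We begin with the spatial monotonicity of $G$.

\begin{lemma}\label{L2.1}
For every $t\ge0$, the function $G=G_t$ has the following properties.
\begin{itemize}
\item[(a)] $G(x)$ is nonincreasing in each $\abs{x_i}$.
\item[(b)] $G(x_1,x_2,x_3,\dotsc,x_D)\ge G(\abs{x_1}+\abs{x_2},0,x_3,\dotsc,x_D)$.
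\item[(c)] $g(\abs x_1)\le G(x)\le g(\abs x_\infty)$.
\item[(d)] $G(u+z)\le G(u)$ for all $u,z\in\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Lemma~\ref{LA.2}. If $u_i\ge0$, then reflection in $\{x_i=u_i+\frac12\}$ gives
$G(u+e_i)\le G(u)$, which proves (a).
If $j\ne1$ and $u_1\ge u_j$, then reflection in $\{x_1-x_j=u_1-u_j+1\}$ maps $u$ to
$u+e_1-e_j$, and $0$ and $u$ lie on the same side of this hyperplane.
Using also the symmetry $x_j\mapsto-x_j$, we get
\begin{equation}\label{EL2.1}
G(u+e_1\pm e_j)\,\le\,G(u)\qquad\text{if\ } u_1\ge\abs{u_j}\,.
\end{equation}
In (b) we may assume that $x_1\ge x_2\ge0$, and we then apply \eqref{EL2.1} $x_2$ times.
Part (c) follows from (a), (b) and symmetry. Finally, every $z\in\cC$ is a sum of $z_1$
vectors of the form $e_1$ or $e_1\pm e_j$. Adding them to $u$ one at a time, we stay in
$\cC$, so (d) follows from (a) and \eqref{EL2.1}.
\end{proof}

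We do not assume that $t\mapsto G_t(x)$ is continuous. We only use the fact that a
nondecreasing real function $F$ is differentiable almost everywhere and satisfies
\begin{equation}\label{E-Leb}
F(t)-F(s)\,\ge\,\int_s^tF'(\tau)\,\dd\tau\,,\qquad s\le t\,.
\end{equation}
All differential inequalities for $G_t$ hold for almost every $t>0$, and they
are integrated by means of \eqref{E-Leb}. Define the Wronskian
\begin{equation*}
W^x(u,v)\,\df\,G(u)\,G(x-v)-G(v)\,G(x-u)\,.
\end{equation*}

\begin{lemma}\label{L2.2}
For every $x\in\ZZ^D$ we have
\begin{equation}\label{EL2.2}
\partial_tG(x)\,\ge\,\sum_{\{u,v\}\subset\ZZ^D}J(u-v)\,\abs{W^x(u,v)}\,.
\end{equation}
\end{lemma}

\begin{proof}
In finite volume,
\begin{equation}\label{E-deriv}
\partial_t\av{\sigma_0\sigma_x}_{\Lambda,\beta,t}\,=\,
\sum_{\{u,v\}\subset\Lambda\cap H}J(u-v)\,
\av{\sigma_0\sigma_x;\sigma_u\sigma_v}_{\Lambda,\beta,t}\,.
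\end{equation}
Fix a finite set $E$ of pairs in $H$. We bound each term by Lemma~\ref{LA.1}, keep only the
pairs in $E$, integrate, and let $\Lambda$ increase to the whole graph.
By bounded convergence,
\begin{equation*}
G_t(x)-G_s(x)\,\ge\,\int_s^t\sum_{\{u,v\}\in E}J(u-v)\,\abs{W^x_\tau(u,v)}\,\dd\tau\,.
\end{equation*}
Now apply the Lebesgue differentiation theorem, and let $E$ increase along a sequence to
the set of all pairs.
\end{proof}

The right hand side of \eqref{EL2.2} is the total variation of the ratio
$G(\cdot)/G(x-\cdot)$ with respect to the weights $J(u-v)G(x-u)G(x-v)$.
This ratio has to drop along any path from a neighborhood of $0$ to a neighborhood of $x$,
unless $G$ is nearly flat. The next lemma makes this quantitative.

\begin{lemma}\label{L2.3}
For all $r,N\in\NN$ with $N\ge10r$, we have
\begin{equation*}
\partial_tg(N)\,\ge\,\kappa(r)\,b(r)\,g(N-r)\,\bigl(g(4r)-g(N)\bigr)\,.
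\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $g(N-r)>0$. Let $x=Ne_1$. Choose $z\in\cZ_r$, and a starting point
$u^0=(k,y)$ with $2r\le k<2r+z_1$ and $\abs y_1\le r$. Put $u^i\df u^0+iz$, let $m$ be
the first index with $u_1^m\ge N$, and set
\begin{equation*}
f_i\,\df\,G(u^i)\,,\qquad h_i\,\df\,G(x-u^i)\,,\qquad 0\le i\le m\,.
\end{equation*}
By Lemma~\ref{L2.1}\,(c),
\begin{equation}\label{EL2.3A}
f_0\,\ge\,g(4r)\,,\qquad f_m\,\le\,g(N)\,,\qquad g(N-r)\,\le\,h_0\,\le\,g(N-3r)\,.
\end{equation}

We claim that $h_i\ge h_0$ for all $i\le m$. If $x-u^i\in\cC$, this follows from
Lemma~\ref{L2.1}\,(d), because $x-u^0=(x-u^i)+iz$. Suppose that $x-u^i\notin\cC$.
Since $u^i_1<N+r$, we have $iz_1<N$, and hence $\abs{(u^i)'}_1\le r+N/4$.
We also have $-r<N-u_1^i<\abs{(u^i)'}_1$. Therefore
\begin{equation*}
\abs{x-u^i}_1\,\le\,2r+N/2\,\le\,N-3r\,,
\end{equation*}
which gives $h_i\ge g(N-3r)\ge h_0$. This proves the claim.

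Using the claim and \eqref{EL2.3A}, we obtain
\begin{align*}
\sum_{i=0}^{m-1}\abs{W^x(u^i,u^{i+1})}
&\,=\,\sum_{i=0}^{m-1}h_ih_{i+1}\,\biggl\lvert\frac{f_i}{h_i}-\frac{f_{i+1}}{h_{i+1}}\biggr\rvert
\,\ge\,h_0^2\,\biggl(\frac{f_0}{h_0}-\frac{f_m}{h_m}\biggr)\\
&\,\ge\,h_0\,(f_0-f_m)\,\ge\,g(N-r)\,\bigl(g(4r)-g(N)\bigr)\,.
\end{align*}
For each $z$ there are $z_1b(r)$ starting points, and no two of them differ by an integer
multiple of $z$. Hence no pair $\{u^i,u^{i+1}\}$ occurs twice as $z$ and $u^0$ vary.
The result now follows from \eqref{EL2.2}.
\end{proof}

Iterating Lemma~\ref{L2.3} gives a finite-size criterion for long-range order.

\begin{proposition}\label{P2.1}
Suppose that the defect is not ordered at $(\beta,T)$. Then
\begin{equation}\label{EP2.1}
\kappa(r)\,r^{D-1}\,g_s(10r)\,\le\,\frac{C}{T-s}\qquad
\forall\,s\in[0,T)\,,\ \forall\,r\in\NN\,.
\end{equation}
\end{proposition}

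\begin{proof}
Note that $\kappa(r)\ge J(e_1)>0$. We argue in two steps.

\smallskip\noindent\textbf{Step 1.}
Suppose that $g_s(10r)\ge a>a'>0$, and let
$\tau\df\bigl(\kappa(r)b(r)(a-a')\bigr)^{-1}$. We show by induction that
\begin{equation}\label{EP2.1A}
g_{s+j\tau}\bigl((10+j)r\bigr)\,\ge\,a'\qquad\forall\,j\ge0\,.
\end{equation}
This holds for $j=0$. Assume that it holds for $j$ and fails for $j+1$, and let $N=(11+j)r$.
For $t\in[s+j\tau,s+(j+1)\tau]$, monotonicity gives $g_t(N-r)\ge a'$, $g_t(4r)\ge a$ and
$g_t(N)<a'$. By Lemma~\ref{L2.3}, $\partial_tg(N)\ge a'/\tau$ on this interval.
Thus $g_{s+(j+1)\tau}(N)\ge a'$, a contradiction. Taking $j=30$ in \eqref{EP2.1A}, we get
$g_{s+30\tau}(40r)\ge a'$.

\smallskip\noindent\textbf{Step 2.}
Let $a\df g_s(10r)$, which we may assume to be positive. Put $r_j\df4^jr$ and
$a_j\df\frac12(1+2^{-j})a$. We apply Step~1 successively for $j=0,1,\dotsc$, with
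$(r_j,a_j,a_{j+1})$ in place of $(r,a,a')$. Since $D\ge2$, we have
$b(r_j)\ge c\,4^jr^{D-1}$. So the total time needed is
\begin{equation*}
\Delta\,\df\,\sum_{j=0}^\infty\frac{30\cdot2^{j+2}}{\kappa(r_j)\,b(r_j)\,a}
\,\le\,\frac{C}{\kappa(r)\,r^{D-1}\,a}\,.
\end{equation*}
It follows that $g_{s+\Delta}(10r_j)\ge a/2$ for every $j$. By Lemma~\ref{L2.1}, the defect
is ordered at $(\beta,s+\Delta)$. Hence $T<s+\Delta$, which gives \eqref{EP2.1}.
\end{proof}

Proposition~\ref{P2.1} involves one scale at a time, and this is not enough for
Theorem~\ref{T1.2}. The following lemma collects the contributions of all scales.
For $n\in\NN$ and $\ell\ge0$, let
\begin{equation*}
\kappa_n(\ell)\,\df\,\sum_{z\in\cZ_n}\min\{z_1,\ell\}\,J(z)\,.
\end{equation*}
Restricting the sum to $\cZ_R$, we see that
\begin{equation}\label{E-kappan}
\kappa_n(\ell)\,\ge\,\frac{\ell}{R}\,\kappa(R)\qquad\text{if\ } 1\le\ell\le R\le n\,.
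\end{equation}

\begin{lemma}\label{L2.4}
For every $n\in\NN$ we have
\begin{equation*}
\partial_tg(4n)\,\ge\,\frac34\,g(4n)\sum_{y\in\ZZ^{D-1}}
\kappa_n(\abs y_1)\,\bigl(g(3\abs y_1)-g(n)\bigr)^+\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $x=4ne_1$ and $z\in\cZ_n$. Suppose that $u\in\cC$ and $u_1\le n$, and let $v=u+z$.
Then $v\in\cC$ and $v_1\le2n$, so $x-v\in\cC$. Lemma~\ref{L2.1}\,(d) shows that $G(v)\le G(u)$,
and that both $G(x-u)$ and $G(x)$ are at most $G(x-v)$. Consequently,
\begin{equation}\label{EL2.4}
W^x(u,u+z)\,\ge\,\bigl(G(u)-G(v)\bigr)G(x-v)\,\ge\,g(4n)\,\bigl(G(u)-G(u+z)\bigr)\,.
\end{equation}

Only those $y$ with $0<3\abs y_1<n$ contribute to the sum in the statement. For such a $y$,
put $\ell=\abs y_1$, and consider the starting points
\begin{equation*}
u^0\,=\,(k,y)\,,\qquad \ell\,\le\,k\,<\,\ell+\tfrac34\min\{z_1,\ell\}\,.
\end{equation*}
There are at least $\frac34\min\{z_1,\ell\}$ of them. Each lies in $\cC$ and satisfies
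$\abs{u^0}_1\le3\ell<n$. We sum \eqref{EL2.4} over $u=u^0+iz$, $i\ge0$, as long as
$u_1\le n$. The sum telescopes, and by Lemma~\ref{L2.1}\,(c) it is at least
$g(4n)\bigl(g(3\ell)-g(n)\bigr)$.

It remains to check that, for fixed $z$, these rays are disjoint as $k$ and $y$ vary.
The function $\delta(u)\df u_1-\abs{u'}_1$ is superadditive, and every starting point satisfies
$0\le\delta(u^0)<\frac34z_1\le\delta(z)$. Thus $\delta(u^0+iz)\ge\delta(z)$ for $i\ge1$, so no
starting point lies on the ray issued from another. We conclude by summing over $k$, $y$ and $z$
in \eqref{EL2.2}.
\end{proof}

We also need the comparison
\begin{equation}\label{E-kappamu}
\kappa(r)\,\ge\,c\,\mu(r)\qquad\forall\,r\in\NN\,.
\end{equation}
Both sides are linear in $J$, and an admissible $J$ is a sum of nonnegative multiples of the
functions $\mathbf{1}_{\{0<\abs z\le\varrho\}}$, $\varrho\ge1$. So it suffices to consider one
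such function. With $m=\min\{r,\varrho\}$, we have $\mu(r)\le Cm^{D+1}$. On the other hand, the
sum defining $\kappa(r)$ includes $e_1$, as well as every $z$ with $m/4\le z_1\le m/2$ and
$\abs{z'}_1\le m/16$. Hence $\kappa(r)\ge cm^{D+1}$.

\begin{proposition}\label{P2.2}
Suppose that the defect is not ordered at $(\beta,T)$. Then
\begin{equation*}
\Theta(\beta,s)\,\le\,\frac{C}{T-s}\qquad\forall\,s\in[0,T)\,.
\end{equation*}
\end{proposition}

\begin{proof}
Let $I\df\bigl[s,\frac12(s+T)\bigr]$. By Proposition~\ref{P2.1}, there exists $C_1=C_1(D)$
such that
\begin{equation}\label{EP2.2A}
\kappa(r)\,b(r)\,g_t(10r)\,\le\,A\,\df\,\frac{C_1}{T-s}\qquad
\forall\,t\in I\,,\ \forall\,r\in\NN\,.
\end{equation}
Fix $R\in\NN$. For $y\in\ZZ^{D-1}\setminus\{0\}$, define
\begin{equation*}
w_t(y)\,\df\,\kappa(\abs y_1)\,g_t(40\abs y_1)\,,\qquad
M_t\,\df\,\sum_{1\le\abs y_1\le R}w_t(y)\,.
\end{equation*}
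Let $r=\abs y_1$, and apply Lemma~\ref{L2.4} with $n=10r$. By \eqref{E-kappan} we have
$\kappa_n(\ell)\ge\kappa(\ell)$ for $1\le\ell\le r$, and clearly $g(3\ell)\ge g(40\ell)$.
Using \eqref{EP2.2A}, we obtain on $I$
\begin{align*}
\partial_tw(y)&\,\ge\,\frac34\,w(y)\sum_{1\le\abs{\tilde y}_1\le r}
\kappa(\abs{\tilde y}_1)\,\bigl(g(40\abs{\tilde y}_1)-g(10r)\bigr)\\
&\,\ge\,\frac34\,w(y)\Biggl(\sum_{1\le\abs{\tilde y}_1\le\abs y_1}w(\tilde y)-A\Biggr)\,.
\end{align*}
Summing over $y$, and using the symmetry between $y$ and $\tilde y$, gives
\begin{equation}\label{E-RicM}
\partial_tM\,\ge\,\tfrac38M^2-\tfrac34AM\qquad\text{on\ } I\,.
\end{equation}
If $M_s\ge4A$, then $\partial_tM\ge\frac3{16}M^2$ on $I$. Applying \eqref{E-Leb} to $-1/M$, we
then get $1/M_s\ge\frac3{32}(T-s)$. Thus $M_s\le C/(T-s)$ in either case, uniformly in $R$.
There are at least $cr^{D-2}$ points $y$ with $\abs y_1=r$. So the result follows from
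\eqref{E-kappamu} by letting $R\to\infty$.
\end{proof}

We can now establish the two general bounds on the threshold.

\begin{proof}[\bf Proof of Theorem~\ref{T1.4}]
The upper bound follows by applying Proposition~\ref{P2.2} with $s=0$ and any
$T\in(0,\eps_c(\beta))$.

For the lower bound, we may assume that $\chi_D(\beta)<\infty$. Let
\begin{equation*}
\bar\chi(t)\,\df\,\max_{x\in\Lambda\cap H}\,
\sum_{y\in\Lambda\cap H}\av{\sigma_x\sigma_y}_{\Lambda,\beta,t}\,.
\end{equation*}
This function is locally Lipschitz, and $\bar\chi(0)\le\chi_D(\beta)$. Differentiating as in
\eqref{E-deriv} and using the Lebowitz inequality \eqref{E-Lebowitz}, we get
$\bar\chi'\le\norm J\,\bar\chi^2$ almost everywhere. Hence $\bar\chi(t)$ is bounded uniformly
in $\Lambda$ whenever $t\norm J\chi_D(\beta)<1$. For such $t$, the function $G_t$ is summable,
and so the defect is not ordered.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T1.1}]
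The lower bound is contained in Theorem~\ref{T1.4}, since $\norm J=2D$.
For the upper bound we may assume that $\eps_c(\beta)>0$. Let
\begin{equation*}
S_t\,\df\,\sum_{x\in\ZZ^D\colon x_2=0}G_t(x)\,,
\end{equation*}
so that $S_0=\chi_{D-1}(\beta)$. For $t<\eps_c(\beta)$, Proposition~\ref{P2.2} and the
monotonicity of $g_t$ give $\sum_rr^{D-2}g_t(r)<\infty$. Thus $S_t<\infty$ by
Lemma~\ref{L2.1}\,(c). We claim that
\begin{equation}\label{E-RicS}
\partial_tS\,\ge\,S^2\qquad\text{on\ } (0,\eps_c(\beta))\,.
\end{equation}
Granting this, \eqref{E-Leb} applied to $-1/S$ gives $1/S_0\ge t$ for all $t<\eps_c(\beta)$,
as required.

To prove the claim, we define, for $j,\ell\in\ZZ$,
\begin{equation*}
Q(j,\ell)\,\df\,\sum_{p\in\ZZ^{D-2}}G(j,\ell,p)\,,\qquad
q(j)\,\df\,Q(j,0)\,=\,Q(0,j)\,,\qquad F(\ell)\,\df\,\sum_{j\in\ZZ}Q(j,\ell)\,,
\end{equation*}
where $Q=G$ if $D=2$. Then $S=\sum_jq(j)$, and $F(\ell)\le S<\infty$.
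We apply \eqref{EL2.2} at $x=(n,0,w)$, with $n\ge1$ and $w\in\ZZ^{D-2}$. We keep only the
pairs $\{u,u+e_1\}$ with $u=(k,\ell,p)$ and $0\le k\le n-1$. With $j=n-1-k$, we have
\begin{equation*}
W^x(u,u+e_1)\,=\,G(k,\ell,p)\,G(j,\ell,w-p)-G(k+1,\ell,p)\,G(j+1,\ell,w-p)\,,
\end{equation*}
which is nonnegative by Lemma~\ref{L2.1}\,(a). We sum over all the indices, and note that the
points $x$ with $n\le-1$ contribute equally. This gives
\begin{equation}\label{ET1.1A}
\begin{split}
\partial_tS&\,\ge\,2\sum_{\ell\in\ZZ}\,\sum_{k,j\ge0}
\bigl(Q(k,\ell)\,Q(j,\ell)-Q(k+1,\ell)\,Q(j+1,\ell)\bigr)\\
&\,=\,2\sum_{\ell\in\ZZ}Q(0,\ell)\Bigl(Q(0,\ell)+2\sum_{j\ge1}Q(j,\ell)\Bigr)
\,=\,2\sum_{\ell\in\ZZ}q(\ell)\,F(\ell)\,.
\end{split}
\end{equation}
By Lemma~\ref{L2.1}\,(b), we have $Q(j,\ell)\ge q(\abs j+\abs\ell)$, and hence
$F(\ell)\ge q(\ell)+\sum_{\abs i>\abs\ell}q(i)$. Therefore
\begin{equation*}
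S^2\,=\,\sum_{\ell\in\ZZ}q(\ell)\Biggl(\sum_{\abs i=\abs\ell}q(i)
+2\sum_{\abs i>\abs\ell}q(i)\Biggr)\,\le\,2\sum_{\ell\in\ZZ}q(\ell)\,F(\ell)\,.
\end{equation*}
Together with \eqref{ET1.1A}, this proves \eqref{E-RicS}.
\end{proof}

For the rest of this section the underlying graph is $\ZZ^d$, and constants may depend on
$d$ and $\rho$. We quote the following from \cite[Definition~1.1 and Theorems~1.3 and~1.6]{DP},
where $L(\beta)$ is called the sharp length.

\begin{theorem}[Duminil-Copin and Panis]\label{T-DP}
Let $\av{\,\cdot\,}_\beta$ be the free state of the homogeneous nearest-neighbor Ising or
$\varphi^4$ model on $\ZZ^d$, $d\ge3$, and let $g=g_{\beta,0}$. There exist constants
$c_1,N_1>0$, and a length $L(\beta)$ with $L(\beta_c)=\infty$, such that
\begin{equation*}
g(n)\,\ge\,\frac{c_1}{\beta}\Biggl(\sum_{x\in\ZZ^d\colon\abs x_\infty\le4n}
\av{\sigma_0\sigma_x}_\beta+n^{d-2}\sum_{k=0}^{4n}(k+2)\,g(k)\Biggr)^{-1}
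\end{equation*}
for all $\beta\in(0,\beta_c]$ and $N_1\le n\le L(\beta)$. If $d\ge4$, then
$L(\beta)=(\beta_c-\beta)^{-1/2+o(1)}$ as $\beta\uparrow\beta_c$.
\end{theorem}

Lemma~\ref{L2.1}\,(c), applied with $D=d$ and with $\cS$ a single point, shows that
$\av{\sigma_0\sigma_x}_\beta\le g_{\beta,0}(\abs x_\infty)$. For $k\le4n$, at most
$Cn^{d-2}(k+1)$ points of $\ZZ^d$ satisfy $\abs x_\infty=k$. Thus Theorem~\ref{T-DP} implies that,
for $\beta\in(0,\beta_c]$ and $N_1\le n\le L(\beta)$,
\begin{equation}\label{E-DP}
n^{d-2}\,g_{\beta,0}(n)\,\ge\,\frac{c}{Y_\beta(4n)}\,,\qquad\text{where\ \ }
Y_\beta(n)\,\df\,\sum_{k=0}^n(k+1)\,g_{\beta,0}(k)\,.
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{T1.2}]
Here $D=d-1$. For $\beta\in(0,\beta_c]$, let
$X_\beta\df\sum_{k\ge0}(k+1)^{d-3}g_{\beta,0}(k)$.
Since $d\ge4$, we have $Y_\beta(n)\le X_\beta$ for all $n$. We divide \eqref{E-DP} by $n$ and
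sum, obtaining
\begin{equation}\label{E-X}
X_\beta^2\,\ge\,c\sum_{N_1\le n\le L(\beta)}\frac1n\,.
\end{equation}
On the other hand, Lemma~\ref{L2.1}\,(c) gives
\begin{equation*}
\chi_{d-2}(\beta)\,\ge\,\sum_{y\in\ZZ^{d-2}}g_{\beta,0}(\abs y_1)\,\ge\,cX_\beta\,.
\end{equation*}
We combine these bounds with Theorem~\ref{T1.1} and the asymptotics of $L(\beta)$.
It follows that, for some constant $C_2$ and all $\beta<\beta_c$ close enough to $\beta_c$,
\begin{equation*}
\eps_c(\beta)\,\le\,C_2\,\abs{\log(\beta_c-\beta)}^{-1/2}\,.
\end{equation*}
For small $\eps>0$, choose $\beta=\beta_c-\exp(-4C_2^2\eps^{-2})$. Then
$\eps_c(\beta)\le\eps/2$, so the defect is ordered at $(\beta,\eps)$. This proves the quantitative
statement. Since $\beta_c(\eps)$ is nonincreasing, we have $\beta_c(\eps)<\beta_c$ for all $\eps>0$.
\end{proof}

It remains to treat two-dimensional defects.

\begin{proof}[\bf Proof of Theorem~\ref{T1.5}]
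Write $g_*=g_{\beta_c,0}$ and $Y_*=Y_{\beta_c}$. The function $\beta\mapsto g_{\beta,0}(n)$ is a
supremum of continuous nondecreasing functions. Hence
\begin{equation}\label{E-left}
g_{\beta,0}(n)\,\uparrow\,g_*(n)\qquad\text{as\ }\beta\uparrow\beta_c\,.
\end{equation}

First let $d=3$. We claim that
\begin{equation}\label{ET1.5A}
\sum_{n\ge1}n^{1/2}g_*(n)\,=\,\infty\,.
\end{equation}
Indeed, if the series converges, then $Y_*(4n)\le Cn^{1/2}$. By \eqref{E-DP} we then have
$g_*(n)\ge cn^{-3/2}$ for all large $n$, which is a contradiction.

For $J(z)=\abs z^{-5/2}$ we have $\mu(r)\ge cr^{1/2}$. Since $g_*$ is nonincreasing,
\eqref{ET1.5A} gives $\Theta(\beta_c,0)=\infty$. By \eqref{E-left} and Theorem~\ref{T1.4},
$\eps_c(\beta)\to0$ as $\beta\uparrow\beta_c$. This proves (a).

We continue with (b). Fix $\eps>0$, and suppose that for every $R\in\NN$ and every
$\beta<\beta_c$, the defect with $J=J_R$ is not ordered at $(\beta,\eps)$.
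For this interaction, \eqref{E-kappamu} gives $\kappa(R)\ge cR$. Thus, by Proposition~\ref{P2.1},
\begin{equation}\label{ET1.5B}
R^2\,g_{\beta,t}(10R)\,\le\,\frac C\eps\qquad\forall\,t\in[0,\eps/2]\,,\ \forall\,\beta<\beta_c\,.
\end{equation}
Taking $t=0$ and using \eqref{E-left}, we see that $n^2g_*(n)$ is bounded. For $d=3$ this
contradicts \eqref{ET1.5A}.

Now let $d=4$ and $\beta\in(0,\beta_c)$. We apply Lemma~\ref{L2.4} with $n=10R$.
By \eqref{E-kappan}, $\kappa_n(\ell)\ge c\ell$ for $1\le\ell\le R$. Using \eqref{ET1.5B}, we obtain
\begin{equation*}
\partial_t\log g_{\beta,t}(40R)\,\ge\,c\sum_{\ell=1}^R\ell\,
\bigl(g_{\beta,t}(3\ell)-g_{\beta,t}(10R)\bigr)
\,\ge\,c\sum_{\ell=1}^R\ell\,g_{\beta,0}(3\ell)-\frac C\eps
\end{equation*}
on $[0,\eps/2]$. We integrate over this interval, bound $g_{\beta,\eps/2}(40R)$ by
\eqref{ET1.5B}, and let $\beta\uparrow\beta_c$. The result is
\begin{equation}\label{ET1.5C}
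R^2\,g_*(40R)\,\exp\Biggl(c\eps\sum_{\ell=1}^R\ell\,g_*(3\ell)\Biggr)\,\le\,\frac C\eps\,.
\end{equation}
Grouping the terms of $Y_*(160R)$ into blocks of length $160$, and using the monotonicity
of $g_*$, we have
\begin{equation*}
Y_*(160R)\,\le\,C+C\sum_{\ell=1}^R\ell\,g_*(3\ell)\,.
\end{equation*}
Also, $R^2g_*(40R)\ge c/Y_*(160R)$ for large $R$, by \eqref{E-DP}. So \eqref{ET1.5C} shows that
\begin{equation*}
\frac{\exp\bigl(c\eps\,Y_*(160R)\bigr)}{Y_*(160R)}
\end{equation*}
stays bounded as $R\to\infty$. But for $d=4$ we have $Y_*(160R)\to X_{\beta_c}$, which is
infinite by \eqref{E-X}. This contradiction completes the proof.
\end{proof}

\appendix
\section{Correlation inequalities in finite volume}\label{App}

Here we collect the classical facts used above. We include short proofs of the two lemmas,
since we need them for inhomogeneous couplings. Let $\Lambda$ be finite, and let
$\av{\,\cdot\,}$ be the expectation under the probability measure proportional to
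\begin{equation*}
\exp\Biggl(\sum_{\{u,v\}\subset\Lambda}K_{uv}\,\sigma_u\sigma_v\Biggr)
\prod_{u\in\Lambda}\rho(\dd\sigma_u)\,,\qquad K_{uv}\ge0\,.
\end{equation*}

Both proofs use the following observation. Consider a measure which is invariant under a
change of sign of each single variable, and tilt it by the exponential of a quadratic
polynomial with nonnegative coefficients. Then every polynomial with nonnegative coefficients
has nonnegative expectation. This follows by expanding the exponential, which is
legitimate here because $\rho$ has bounded support or quartic decay.
In particular, $\av{\sigma_x\sigma_y}\ge0$. Note also that under $\rho\otimes\rho$ the law of
\begin{equation}\label{E-rot}
(\xi,\zeta)\,\df\,\tfrac1{\sqrt2}\,(\sigma+\tilde\sigma,\,\sigma-\tilde\sigma)
\end{equation}
is invariant under each of the maps $\xi\mapsto-\xi$ and $\zeta\mapsto-\zeta$.

\begin{lemma}[\cite{Ginibre,Leb77}]\label{LA.1}
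For all $x,y,u,v\in\Lambda$, not necessarily distinct, we have
\begin{equation*}
\av{\sigma_x\sigma_y;\sigma_u\sigma_v}\,\ge\,
\bigl\lvert\av{\sigma_x\sigma_u}\av{\sigma_y\sigma_v}
-\av{\sigma_x\sigma_v}\av{\sigma_y\sigma_u}\bigr\rvert\,.
\end{equation*}
In particular, $\av{\sigma_x\sigma_y}$ is nondecreasing in every coupling.
\end{lemma}

\begin{proof}
Let $\tilde\sigma$ be an independent copy of $\sigma$, and use the variables \eqref{E-rot} at each
site. The joint interaction is $\sum K_{uv}(\xi_u\xi_v+\zeta_u\zeta_v)$, so the observation
above applies to the joint expectation $\mathbb{E}$. We have
\begin{equation*}
\sigma_x\sigma_y-\tilde\sigma_x\tilde\sigma_y\,=\,\zeta_x\xi_y+\xi_x\zeta_y\,,\qquad
\sigma_x\tilde\sigma_y-\tilde\sigma_x\sigma_y\,=\,\zeta_x\xi_y-\xi_x\zeta_y\,.
\end{equation*}
Therefore
\begin{align*}
2\av{\sigma_x\sigma_y;\sigma_u\sigma_v}
&\,=\,\mathbb{E}\bigl[(\zeta_x\xi_y+\xi_x\zeta_y)(\zeta_u\xi_v+\xi_u\zeta_v)\bigr]\,,\\
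2\av{\sigma_x\sigma_u}\av{\sigma_y\sigma_v}-2\av{\sigma_x\sigma_v}\av{\sigma_y\sigma_u}
&\,=\,\mathbb{E}\bigl[(\zeta_x\xi_y-\xi_x\zeta_y)(\zeta_u\xi_v-\xi_u\zeta_v)\bigr]\,.
\end{align*}
The sum and the difference of the two integrands have nonnegative coefficients, and the
result follows.
\end{proof}

The next lemma is due to Messager and Miracle-Sol\'e \cite{MMS}, Schrader \cite{Schrader} and
Hegerfeldt \cite{Hegerfeldt}.

\begin{lemma}\label{LA.2}
Let $\theta$ be the reflection of $\ZZ^D$ in a hyperplane of the form $\{x_i=k/2\}$ or
$\{x_i\pm x_j=k\}$, with $k\in\ZZ$ and $i\ne j$. If $0$ and $y$ lie on the same closed side of
this hyperplane, then $G_{\beta,\eps}(y)\ge G_{\beta,\eps}(\theta y)$.
\end{lemma}

\begin{proof}
Let $\theta$ act on the first factor of $\ZZ^D\times\cS$, take a $\theta$-invariant $\Lambda$
containing $0$ and $y$, and let $K$ denote the couplings in \eqref{E-model}.
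Let $\Lambda_0$ be the set of fixed points of $\theta$ in $\Lambda$, and let $\Lambda_+$ be the rest
of $\Lambda$ on the side of $0$ and $y$. For $u\in\Lambda_+$, define $(\xi_u,\zeta_u)$ by
\eqref{E-rot} with $\tilde\sigma_u=\sigma_{\theta u}$.

Two distinct points $u,v\in\Lambda_+$, together with their images, contribute
\begin{equation*}
(K_{uv}+K_{u,\theta v})\,\xi_u\xi_v+(K_{uv}-K_{u,\theta v})\,\zeta_u\zeta_v
\end{equation*}
to the interaction. Here $K_{uv}\ge K_{u,\theta v}$. Indeed, $u$ and $\theta v$ are not adjacent,
and if $u,v\in H$, then $\abs{u-v}\le\abs{u-\theta v}$ and $J$ is admissible.
The terms involving $\Lambda_0$ are nonnegative multiples of $\sigma_w\xi_u$ or of
$\sigma_w\sigma_{\tilde w}$, with $w,\tilde w\in\Lambda_0$. The remaining terms,
$\frac12K_{u,\theta u}(\xi_u^2-\zeta_u^2)$, are even in each variable and can be absorbed into the
reference measure. Finally, $\sigma_0(\sigma_y-\sigma_{\theta y})$ has nonnegative coefficients
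in the new variables. So its expectation is nonnegative, and we let $\Lambda$ increase to the
whole graph.
\end{proof}

For both models, and for all $x,y,u,v\in\Lambda$, we also have the Lebowitz inequality
\cite{Leb74,SG}
\begin{equation}\label{E-Lebowitz}
\av{\sigma_x\sigma_y;\sigma_u\sigma_v}\,\le\,
\av{\sigma_x\sigma_u}\av{\sigma_y\sigma_v}+\av{\sigma_x\sigma_v}\av{\sigma_y\sigma_u}\,.
\end{equation}
It is used only for the lower bounds on $\eps_c(\beta)$.

Lastly, we check that the $\varphi^4$ two-point function is bounded uniformly in $\Lambda$.
Let $u$ be a site at which $V\df\max_v\av{\sigma_v^2}$ is attained, and let
$\bar K\df\max_v\sum_wK_{vw}$. Integration by parts in $\sigma_u$ gives
\begin{equation*}
4\lambda\av{\sigma_u^4}+2\alpha\av{\sigma_u^2}\,=\,1+\sum_wK_{uw}\av{\sigma_u\sigma_w}\,.
\end{equation*}
By the Cauchy--Schwarz inequality, $4\lambda V^2\le1+(\bar K+2\abs\alpha)V$, and
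$\av{\sigma_x\sigma_y}\le V$ for all $x$ and $y$. In \eqref{E-model}, $\bar K$ is bounded
independently of $\Lambda$, and hence so is $V$.

\end{document}
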